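\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\imp}{\mathfrak{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}

\title[Non-computable impressions]{An elementary construction of
non-computable impressions of quadratic Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Binder, Rojas and Yampolsky found a computable quadratic polynomial whose
external rays have non-computable impressions for a computable Cantor set of
angles. We give a short proof of their theorem which needs only classical
function theory and textbook complex dynamics.
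\end{abstract}
\maketitle

\section{Introduction}

Roughly speaking, a planar compact set is computable when one program can draw
it as accurately as we please. Braverman and Yampolsky discovered that the Julia
set $J_c$ of $f_c(z)=z^2+c$ may fail to be computable \cite{BY06}, even when the
number $c$ is computable \cite{BY08}. The filled Julia set $K_c$, in contrast,
can always be computed from $c$ \cite{BYbook}. One would therefore like to know
which parts of $J_c$ carry the non-computability, and whether they can be
reached from the outside.

Assume that $J_c$ is connected, and let
$\Phi:\CC\setminus\overline\DD\to\CC\setminus K_c$ be the conformal isomorphism
with $\Phi(\zeta)/\zeta\to1$ at infinity. Write $e(x)=e^{2\pi ix}$. The
\emph{external ray} of angle $\alpha\in\RR/\ZZ$ is
$R_\alpha=\{\Phi(te(\alpha)):t>1\}$. It determines a prime end, whose
\emph{impression} is the compact subset of $J_c$ given by
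\begin{equation}\label{imp}
\imp(R_\alpha)=\{\lim\Phi(\zeta_n)\;:\;|\zeta_n|>1,\ \zeta_n\to e(\alpha)\}
\end{equation}
(see \cite[Chapter 2]{Pom}).

\medskip\noindent
{\bf Question.} {\sl If $c$ and $\alpha$ are computable, must $\imp(R_\alpha)$
be computable?}

\medskip\noindent
Binder, Rojas and Yampolsky \cite{BRY} answered this in the negative. Our aim is
to give a simpler proof of their result.

\medskip\noindent
{\bf Main Theorem.} {\it There are a computable $c\in\CC$, with $J_c$ connected,
and a computable Cantor set $C\subset\RR/\ZZ$ with the following property. For
each $\alpha\in C$, the impression $\imp(R_\alpha)$ is not computable, and
neither is any compact set $K$ with $\imp(R_\alpha)\subset K\subset J_c$.}

\medskip
As in \cite{BRY}, we look for a Siegel disk whose conformal radius is not
computable, whose linearizing map has a bounded derivative, and whose boundary
meets the impressions. In \cite{BRY} it is produced by changing the continued
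fraction of the rotation number. That argument depends on the perturbation
theorem of Buff and Ch\'eritat (see \cite{BC,ABC}), proved by parabolic
explosion and renormalization, which lowers the radius and creates cycles near
the boundary. It also depends on algorithms for Siegel disks of bounded type
\cite{BYbook}, and on the external angles of the Mandelbrot set.

We use none of these, and we do not assume that non-computable Julia sets exist.
Our tool is the Poisson inequality in the disk of \emph{attracting} multipliers,
applied to a bounded holomorphic function introduced by Yoccoz \cite{Yoc}. It
does three things.
\begin{itemize}
\item It lowers the radius by a controlled amount (Lemma~\ref{drop}). This
argument is due to Geyer \cite{Gey}, who used it to simplify the construction
of smooth Siegel disks by Avila, Buff and Ch\'eritat \cite{ABC}.
\item It lets an algorithm confirm that an interval of rotation numbers contains
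a large Siegel disk, without locating one (Lemma~\ref{test}).
\item For almost every rotation number, it shows that the impressions of an
explicit Cantor set of angles reach the Siegel disk
(Proposition~\ref{typical}).
\end{itemize}
The last two uses appear to be new.

\section{A few notions from Computability}

We refer to \cite{BYbook} for background. A real or complex number is
\emph{computable} if an algorithm, given $n$, approximates it within $2^{-n}$ by
a rational one. A compact set is \emph{computable} if an algorithm, given $n$,
approximates it within $2^{-n}$ in the Hausdorff metric by a finite set of
rational points. A function is \emph{computable} if an algorithm finds its value
to any precision, given access to arbitrarily good approximations of the
argument. For example, the distance to a computable compact set is a computable
function.

A real number is \emph{left-computable} (\emph{right-computable}) if it is the
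limit of an increasing (decreasing) computable sequence. A number with both
properties is computable. If $\mathcal H$ is the halting set, then
$-\sum_{i\in\mathcal H}4^{-i}$ is right-computable but not computable. Its
rational translates give such numbers in every interval.

A property is \emph{semi-decidable} if some algorithm halts on exactly those
inputs which have it. Strict inequalities between computable quantities are
semi-decidable. So is the existence of rational numbers satisfying finitely many
such inequalities, since all candidates can be tested in parallel.

\section{Siegel disks in the quadratic family and Yoccoz's function}

The standard facts in this section can be found in \cite{CG,Mil}. Write
$\DD_s=\{|w|<s\}$ and
$$P_\lambda(z)=\lambda z+z^2,\qquad |\lambda|\le1 .$$
The translation $z\mapsto z+\lambda/2$ conjugates $P_\lambda$ to $f_c$ with
$c=\lambda/2-\lambda^2/4$, and preserves external angles. It is thus enough to
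prove the Main Theorem for some $P_\lambda$ with computable $\lambda$. We denote
by $J_\lambda$, $K_\lambda$ and $\Phi_\lambda$ the Julia set, the filled Julia
set and the exterior conformal map of $P_\lambda$. The set $K_\lambda$ is
connected and lies in $\overline\DD_2$, and
\begin{equation}\label{bott}
P_\lambda(\Phi_\lambda(\zeta))=\Phi_\lambda(\zeta^2).
\end{equation}
This equation recursively determines the Laurent coefficients of
$\Phi_\lambda(\zeta)=\zeta-\lambda/2+\cdots$ as elements of $\QQ[\lambda]$. By
the area theorem they have modulus at most $1$. Hence $\Phi_\lambda(\zeta)$ is
continuous and computable for $|\lambda|\le1<|\zeta|$, and holomorphic in
$\lambda\in\DD$.

For $\lambda\ne0$, let $\sigma(\lambda)$ be the largest radius of a disk about
$0$ which carries a univalent solution of
$$\phi_\lambda(\lambda w)=P_\lambda(\phi_\lambda(w)),\qquad
\phi_\lambda(w)=\sum_{k\ge1}a_k(\lambda)w^k,\quad a_1=1,$$
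and let $\sigma(\lambda)=0$ if there is no such disk. The coefficients satisfy
$(\lambda^k-\lambda)a_k=\sum_{0<j<k}a_ja_{k-j}$, so they are continuous and
computable away from the roots of unity. The image of $\phi_\lambda$ lies in the
interior of $K_\lambda$. The estimates of Cauchy and Koebe therefore give
\begin{equation}\label{est}
\sigma(\lambda)\le2,\qquad |a_k(\lambda)|\le2\sigma(\lambda)^{-k},\qquad
|z|\ge\sigma(\lambda)/4\ \text{ for }z\notin\operatorname{int}K_\lambda .
\end{equation}
By Montel's theorem $\sigma$ is upper semi-continuous. It vanishes at the roots
of unity, since no iterate of $P_\lambda$ is the identity.

When $\lambda=e(\theta)$ we put $r(\theta)=\sigma(\lambda)$, and also write
$\phi_\theta$, $\Phi_\theta$, $a_k(\theta)$, and so on. If $r(\theta)>0$, then
$\theta$ is irrational, $\Delta_\theta=\phi_\theta(\DD_{r(\theta)})$ is the
\emph{Siegel disk}, that is, the Fatou component containing $0$, and $r(\theta)$
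is its \emph{conformal radius}.

When $0<|\lambda|<1$, the Koenigs map
$\psi_\lambda=\lim\lambda^{-n}P_\lambda^n$ is defined on the basin of $0$. Its
local inverse is $\phi_\lambda$, which extends until it reaches the critical
point $-\lambda/2$. Thus \emph{Yoccoz's function}
$u(\lambda)=\psi_\lambda(-\lambda/2)$ satisfies
$$|u(\lambda)|=\sigma(\lambda)>0,$$
and it extends to a bounded holomorphic function on $\DD$
\cite[\S\S 8, 11]{Mil}. We need one more property of it, and include the short
proof for completeness.

\begin{thm}[Yoccoz \cite{Yoc}]\label{radial}
For every $\theta$, we have $\sigma(te(\theta))\to r(\theta)$ as $t\nearrow1$.
\end{thm}

\begin{proof}
Put $\lambda=e(\theta)$ and $\phi=\phi_\theta$. By upper semi-continuity, it
suffices to show that $\liminf\sigma(t\lambda)\ge s$ whenever $0<s<r(\theta)$.
For $t$ near $1$, the map $g_t=\phi^{-1}\circ P_{t\lambda}\circ\phi$ is defined
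on a fixed neighborhood of $\overline\DD_s$ and depends analytically on $t$. We
have $g_1(w)=\lambda w$, $g_t(0)=0$ and $g_t'(0)=t\lambda$. Hence there is a
holomorphic $h$ with $h(0)=1$ such that
$$g_t^q(w)=\lambda^qw\Big(1-(1-t)\sum_{j=0}^{q-1}h(\lambda^jw)
+O\big((1-t)^2\big)\Big)$$
for $q=1$, and then, by composition, for each fixed $q$. Since $\theta$ is
irrational, $\frac1q\sum h(\lambda^jw)\to h(0)$ uniformly on $\overline\DD_s$.
Fix $q$ for which the sum has positive real part there.

For $t<1$ near $1$, the map $g_t^q$ then sends $\DD_s$ univalently into a
compact subset of itself. So $\phi(\DD_s)$ lies in the basin of $0$ for
$P_{t\lambda}$, and
$\psi_{t\lambda}\circ\phi=\lim_n(t\lambda)^{-qn}\phi\circ g_t^{qn}$ is univalent
on $\DD_s$. These normalized univalent maps form a normal family. They tend to
the identity as $t\nearrow1$, because $a_k(t\lambda)\to a_k(\lambda)$ for each
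$k$. Thus their images eventually contain any given $\DD_{s'}$ with $s'<s$, and
$\phi\circ(\psi_{t\lambda}\circ\phi)^{-1}$ extends $\phi_{t\lambda}$ univalently
to that disk.
\end{proof}

Let $\omega_\lambda$ be the harmonic measure on $\RR/\ZZ$ seen from
$\lambda\in\DD$. The \emph{Poisson inequality} states that a bounded holomorphic
function $F$ on $\DD$ and its radial boundary values satisfy
$|F(\lambda)|\le\int|F(e(x))|\,d\omega_\lambda(x)$. For $F=u$ it reads
\begin{equation}\label{poisson}
\sigma(\lambda)\le\int r\,d\omega_\lambda\qquad(0<|\lambda|<1).
\end{equation}
In particular, $r_*=\sup_\theta r(\theta)$ is positive.

\begin{lem}[cf.\ \cite{Gey}]\label{drop}
Let $0<a<b$, and suppose that $r\ge b$ at some point of an open interval $I$.
Then $a<r<b$ on a subset of $I$ of positive measure.
\end{lem}

\begin{proof}
The set $\{r\ge b\}$ is closed and contains no rational number. So it has a
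point $\theta\in I$ which is an endpoint of an interval $I'\subset I$ on which
$r<b$. If the lemma fails, then $r\le a$ almost everywhere on $I'$. As
$t\nearrow1$, the measure $\omega_{te(\theta)}$ concentrates at $\theta$, with
half of its mass on each side. Theorem~\ref{radial}, \eqref{poisson} and upper
semi-continuity give $r(\theta)\le\frac12a+\frac12r(\theta)$, which contradicts
$r(\theta)\ge b$.
\end{proof}

\begin{lem}\label{test}
For a rational $s>0$ and an open interval $I\subset(0,1)$ with rational
endpoints, the property $\sup_Ir>s$ is semi-decidable.
\end{lem}

\begin{proof}
The property holds if and only if
$$|u(\lambda)|>s+2\big(1-\omega_\lambda(I)\big)\quad
\text{for some rational }\lambda\in\DD\setminus\{0\}.$$
Indeed, if $r\le s$ on $I$, this inequality is excluded by \eqref{poisson}. If
$r(\theta)>s$ for some $\theta\in I$, then by Theorem~\ref{radial} it holds at
$te(\theta)$ for $t$ near $1$, and hence at nearby rational points.

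It remains to compute $u(\lambda)$. If $z_n=P_\lambda^n(-\lambda/2)$, then
$u(\lambda)=z_0\prod_{n\ge0}(1+z_n/\lambda)$. Iterate until
$|z_n|<(1-|\lambda|)/2$. From then on $|z_{n+1}|\le\frac12(1+|\lambda|)|z_n|$,
which bounds the tail of the product explicitly.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The Cantor set $C_\theta$}
For an irrational $\theta\in(0,1)$, put
$$H(x)=\sum_{j\ge0}2^{-j-1}\lfloor x+j\theta\rfloor ,$$
and let $C_\theta$ be the closure of the image of $H$ in $\RR/\ZZ$. This is the
classical Sturmian set of rotation number $\theta$ (see \cite{BS}), which is
also the set used in \cite{BRY}. What we need can be read off from the formula.

\begin{prop}\label{cantor}
The set $C_\theta$ is a Cantor set, and a single algorithm computes it from the
binary digits of $\theta$. If $r(\theta)>0$ and $\imp(R_\alpha)$ meets
$\partial\Delta_\theta$ for one $\alpha\in C_\theta$, then it does so for all
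$\alpha\in C_\theta$.
\end{prop}

\begin{proof}
The function $H$ is strictly increasing and right-continuous, so $C_\theta$ is
perfect. Also
$$H(x+1)=H(x)+1,\qquad H(x+\theta)=2H(x)-\lfloor x\rfloor .$$
Each $\alpha\in C_\theta$ has the form $H(x)$ or $H(x-0)$, and then $2^n\alpha$
equals $H(x+n\theta)$ or $H(x+n\theta-0)$ modulo $1$. Modulo $1$, the points
$x+n\theta$ accumulate from the right on every $y$, so the points $2^n\alpha$
accumulate on $H(y)$. Thus every orbit of the doubling map in $C_\theta$ is
dense in $C_\theta$. In particular $C_\theta$ contains no dyadic rational, hence
no arc, and so it is a Cantor set.

The set of all $\alpha$ for which $\imp(R_\alpha)$ meets $\partial\Delta_\theta$
is closed by \eqref{imp}, and invariant under doubling by \eqref{bott}. If it
meets $C_\theta$, it therefore contains $C_\theta$.

Finally, on $[0,1)$ the first $n$ terms of $H$ form a right-continuous step
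function whose steps begin at the points $-i\theta\bmod1$, $0\le i<n$. The
remaining terms have sum between $0$ and
$\sum_{j\ge n}j2^{-j-1}=(n+1)2^{-n}$. So the numbers $H(-i\theta)$, $0\le i<n$,
form an $(n+1)2^{-n}$-net in $C_\theta$. They are computable from the integers
$\lfloor k\theta\rfloor$, $k\in\ZZ$, each of which is determined by finitely
many digits of $\theta$.
\end{proof}

\subsection{Impressions for a typical rotation number}
The next statement could be deduced from the local connectivity theorem of
Petersen and Zakeri \cite{PZ}. We obtain it directly, by approaching the
multiplier from inside $\DD$, as Carleson and Jones did to locate the critical
point (see \cite[Chapter V]{CG}). The degeneration of Blaschke products in
Step~2 is well known; compare \cite{McM}.

\begin{prop}\label{typical}
For almost every $\theta\in(0,1)$ with $r(\theta)>0$, there are
$\alpha\in C_\theta$ and $z\in\imp(R_\alpha)$ such that
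$\DD_{|z|}\subset\Delta_\theta$.
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $\theta$.} Let $U$ range over the countably many
finite unions of rational open disks which meet the unit circle. For
$0<|\mu|\le1$ put
$$\rho_U(\mu)=\inf_\zeta|\Phi_\mu(\zeta)|,\qquad
G_U(\mu)=\sup_\zeta\frac{\sigma(\mu)}{|\Phi_\mu(\zeta)|},$$
where $\zeta$ runs over $U\setminus\overline\DD$. By \eqref{est}, $G_U\le4$.
Applying the Poisson inequality to each function
$\mu\mapsto u(\mu)/\Phi_\mu(\zeta)$, we get
$$G_U(\mu)\le\int G_U(e(x))\,d\omega_\mu(x)\qquad(0<|\mu|<1).$$
By Fatou's theorem, for almost every $\theta$ and all $U$, the right side has
radial limit $G_U(e(\theta))$ at $e(\theta)$. Fix such a $\theta$ with
$r(\theta)>0$, and put $\lambda=e(\theta)$. Since $G_U=\sigma/\rho_U$ wherever
$\sigma>0$, Theorem~\ref{radial} yields
\begin{equation}\label{rho}
\liminf_{t\nearrow1}\rho_U(t\lambda)\ge\rho_U(\lambda)>0 .
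\end{equation}

\emph{Step 2: external angles for the multiplier $t\lambda$.} For $0<t<1$, the
set $J_{t\lambda}$ is a Jordan curve which bounds the basin of $0$. Let $\chi_t$
be the conformal map of $\DD$ onto this basin which fixes $0$ and sends a
positive number to the other zero of $P_{t\lambda}$. Then
$\chi_t^{-1}\circ P_{t\lambda}\circ\chi_t$ is a Blaschke product of degree two
with multiplier $t\lambda$ at $0$, so it equals
$$B_t(w)=\lambda w\,\frac{t-w}{1-tw}.$$
On the circle, $B_t(e(x))=e(b_t(x))$, where
$$b_t(x)=2x+\delta_t(x),\qquad
\delta_t(x)=\theta-\tfrac12-\tfrac1\pi\arg\big(1-te(x)\big),\qquad
|\delta_t|<1 .$$
Both $\chi_t$ and $\Phi_{t\lambda}$ extend to positively oriented
parametrizations of $J_{t\lambda}$ by the unit circle. Hence
$\chi_t(e(x))=\Phi_{t\lambda}(e(H_t(x)))$, with $H_t(x)-x$ continuous and
$1$-periodic. By \eqref{bott}, after adding an integer to $H_t$ we have
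$H_t\circ b_t=2H_t$. Therefore
$$H_t(x)=\lim_{n\to\infty}2^{-n}b_t^n(x)
=x+\sum_{j\ge0}2^{-j-1}\delta_t(b_t^j(x)).$$
As $t\nearrow1$, we have $\delta_t(x)\to\theta-\{x\}$ locally uniformly on
$\RR\setminus\ZZ$, where $\{x\}=x-\lfloor x\rfloor$. For
$x\notin\ZZ+\theta\ZZ$ it follows by induction that $b_t^j(x)\to x+j\theta$
modulo $1$, and so
$$H_t(x)\longrightarrow
x+\sum_{j\ge0}2^{-j-1}\big(\theta-\{x+j\theta\}\big)=H(x).$$

\emph{Step 3: passing to the limit.} Let $U\supset e(C_\theta)$ and
$\rho=\rho_U(\lambda)$. For almost every $x$, Step~2 shows that $e(H_t(x))\in U$
when $t$ is near $1$. Hence $\liminf|\chi_t(e(x))|\ge\rho$ by \eqref{rho}. The
holomorphic functions $w/\chi_t(w)$ are bounded by $4/\sigma(t\lambda)$, which
stays bounded as $t\nearrow1$. The Poisson inequality and Fatou's lemma give
$\limsup|w/\chi_t(w)|\le1/\rho$ on $\DD$. As $|\chi_t|\le2$, a subsequence of
the $\chi_t$ converges to a holomorphic map $\chi$, which satisfies
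$$\chi(0)=0,\qquad|\chi(w)|\ge\rho|w|,\qquad
\chi(\lambda w)=P_\lambda(\chi(w)).$$
The set $\chi(\DD)$ is a bounded invariant domain containing $0$, so it lies in
$\Delta_\theta$. By Rouch\'e's theorem it contains $\DD_\rho$. Thus
$\rho_U(\lambda)\le\dist(0,\partial\Delta_\theta)$.

Now let $U$ shrink to $e(C_\theta)$, and pick points
$\zeta\in U\setminus\overline\DD$ which nearly realize $\rho_U(\lambda)$. Along
a subsequence, $\zeta\to e(\alpha)$ with $\alpha\in C_\theta$, and
$\Phi_\lambda(\zeta)\to z$ with $|z|\le\dist(0,\partial\Delta_\theta)$.
\end{proof}

\subsection{The construction}
For irrational $\theta$, write
$$N(\theta,s)=\sum_{k\ge1}k|a_k(\theta)|s^{k-1},\qquad
\phi_{\theta,m}(w)=\sum_{k\le m}a_k(\theta)w^k .$$
We begin with a variant of the non-computability criterion in
\cite[\S6.2]{BRY}.

\begin{lem}\label{criterion}
Let $\theta$ be computable, with $s=r(\theta)>0$ and $N(\theta,s)<\infty$. If a
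computable compact set $K\subset J_\theta$ meets $\partial\Delta_\theta$, then
$s$ is left-computable.
\end{lem}

\begin{proof}
Take an integer $L\ge N(\theta,s)$. On $\overline\DD_s$, the map $\phi_\theta$
is $L$-Lipschitz and $|\phi_\theta-\phi_{\theta,m}|\le2L/m$. Hence
$$d(x)=\min_{|w|\le x}\dist(\phi_\theta(w),K)$$
is a continuous computable function on $[0,s]$. It is positive for $x<s$. Since
$K$ meets $\partial\Delta_\theta=\phi_\theta(\partial\DD_s)$, we also have
$d(x)\le L(s-x)$. So the computable sequence $x_0=0$, $x_{j+1}=x_j+d(x_j)/L$
stays in $[0,s]$ and increases to a zero of $d$, that is, to $s$.
\end{proof}

Choose $s\in(0,r_*)$ right-computable but not computable. By
Proposition~\ref{cantor} and Lemma~\ref{criterion}, the Main Theorem, with
$C=C_\theta$, is then a consequence of the following statement.

\begin{thm}\label{param}
For each right-computable $s\in(0,r_*)$ there is a computable $\theta\in(0,1)$
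such that $r(\theta)=s$, $N(\theta,s)<\infty$, and $\imp(R_\alpha)$ meets
$\partial\Delta_\theta$ for some $\alpha\in C_\theta$.
\end{thm}

As in \cite{ABC,BY08,BRY}, we lower the radius to $s$ in stages. Fix
$\theta_0\in(0,1)$, a computable sequence of rationals $s_n$, and an integer $L$
such that
$$r(\theta_0)>s_0>s_1>\cdots,\qquad s_n\to s,\qquad N(\theta_0,s_1)<L .$$
For $n\ge1$ put $\tau_n=s_{n+1}/s_{n-1}$. Call an irrational $\theta\in(0,1)$
\emph{$n$-admissible} if there are $m\ge n$ and rational points
$w\in\DD_{s_{n+1}}$ and $\zeta\in\CC\setminus\overline\DD$ such that
\begin{gather}
\sum_{k\le m}k|a_k(\theta)|s_{n+1}^{k-1}
+\sum_{k>m}2k\,s_n^{-k}s_{n+1}^{k-1}<L,\tag{A}\\
\dist(\zeta,e(C_\theta))<1/n,\qquad
|\tau_n\Phi_\theta(\zeta)-\phi_{\theta,m}(w)|<1/n.\tag{B}
\end{gather}
The second sum in (A) tends to $0$ as $m\to\infty$. Together with \eqref{est},
this shows:
\begin{itemize}
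\item[(i)] if $N(\theta,s_{n+1})<L$, then (A) holds for all large $m$;
\item[(ii)] if (A) holds for some $m$ and $r(\theta)>s_n$, then
$N(\theta,s_{n+1})<L$.
\end{itemize}

\begin{lem}\label{step}
If $r(\theta)>s_{n-1}$ and $N(\theta,s_n)<L$, then each neighborhood of $\theta$
contains an $n$-admissible $\theta'$ with $r(\theta')>s_n$.
\end{lem}

\begin{proof}
By (i), condition (A) holds at $\theta$ for some $m$, and hence on a small
interval about $\theta$. By Lemma~\ref{drop}, this interval contains a $\theta'$
with $s_n<r(\theta')<s_{n-1}$ to which Proposition~\ref{typical} applies. By
(ii) and (i), condition (A) holds at $\theta'$ for all large $m$.

Take $\alpha\in C_{\theta'}$ and $z\in\imp(R_\alpha)$ with
$\DD_{|z|}\subset\Delta_{\theta'}$. The Schwarz lemma for $\phi_{\theta'}^{-1}$
on $\DD_{|z|}$ shows that $\tau_nz=\phi_{\theta'}(w)$ with
$|w|\le\tau_nr(\theta')<s_{n+1}$. By \eqref{imp}, we can choose $\zeta$ near
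$e(\alpha)$ with $\Phi_{\theta'}(\zeta)$ near $z$. Then (B) holds for large $m$,
and a small perturbation makes $w$ and $\zeta$ rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{param}]
The quantities in (A) and (B) are computable from the binary digits of an
irrational $\theta$. So there is an algorithm which, given $n$ and these digits,
halts exactly when $\theta$ is $n$-admissible. Call an open dyadic interval
\emph{$n$-certified} if the algorithm halts using only the initial digits which
define that interval. This property is semi-decidable. All irrational points of
an $n$-certified interval are $n$-admissible, and all sufficiently short dyadic
intervals about an $n$-admissible point are $n$-certified.

Put $I_0=(0,1)$. Given $I_{n-1}$, use Lemma~\ref{test} to search for an
$n$-certified interval
$$I_n\subsetneq I_{n-1}\quad\text{with}\quad\sup_{I_n}r>s_n .$$
To see that every search ends, suppose that $I_{n-1}$ contains a point
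$\theta_{n-1}$ with $r(\theta_{n-1})>s_{n-1}$ and $N(\theta_{n-1},s_n)<L$, as it
does for $n=1$. Then a suitable $I_n$ exists by Lemma~\ref{step}. Whichever
$I_n$ is found, it contains a point $\theta_n$ with $r(\theta_n)>s_n$. This
point is irrational, hence $n$-admissible, and (ii) gives
$N(\theta_n,s_{n+1})<L$. So the induction continues.

The intervals $I_n$ shrink to a computable number $\theta$. Upper
semi-continuity gives $r(\theta)\ge s$. Thus $\theta$ is irrational, lies in
every $I_n$, and is $n$-admissible for all $n$. Let $m_n,w_n,\zeta_n$ witness
this. By (A), $N(\theta,s)\le L$, and $\phi_{\theta,m_n}$ is $L$-Lipschitz on
$\overline\DD_{s_{n+1}}$. Pass to a subsequence along which
$w_n\to w\in\overline\DD_s$ and $\zeta_n\to e(\alpha)$, where
$\alpha\in C_\theta$. Since $\tau_n\to1$, condition (B) gives
$$\lim\Phi_\theta(\zeta_n)=\lim\phi_{\theta,m_n}(w_n)
=\lim\phi_{\theta,m_n}(w)=\phi_\theta(w).$$
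Hence $\phi_\theta(w)\in\imp(R_\alpha)\subset J_\theta$, which forces
$|w|\ge r(\theta)$. We conclude that $r(\theta)=s$ and
$\phi_\theta(w)\in\partial\Delta_\theta$.
\end{proof}

\subsection{Concluding remarks}
Theorem~\ref{param} contains the result of \cite{BY08} that every
right-computable number in $(0,r_*)$ is the conformal radius of a Siegel disk
with a computable rotation number. The only arithmetic distinction used in the
proof is the one between rational and irrational numbers. The two questions
raised at the end of \cite{BRY} are not answered by this argument: it does not
tell where the rays $R_\alpha$ themselves accumulate, and it does not apply to
computable Julia sets.

\end{document}
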